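# Fano varieties as fibers of Mori fiber completions of affine spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for a pencil $\langle F,dH\rangle$ on a completion of $\mathbb A^n$ to be realized by a Mori fiber space over $\mathbb P^1$. As an application, every deformation family of Fano complete intersections of dimension at least three, and each of the seventeen families of Fano threefolds of Picard rank one, provides the general fibers of a Mori fiber completion of an affine space. We also exhibit a $\mathbb Q$-factorial terminal Fano variety of Picard rank one which is not a fiber of any such completion.

## 1. Introduction

All varieties are complex. A *Mori fiber completion* of $\mathbb A^n$ will always mean a projective $\mathbb Q$-factorial terminal Mori fiber space $\pi\colon V\to\mathbb P^1$ whose total space contains $\mathbb A^n$ as an open subset. We say that a Fano variety of dimension $n-1$ *occurs* if it is isomorphic to a scheme-theoretic fiber of such a $\pi$. If a Fano manifold occurs, then general fibers of $\pi$ are deformations of it. Dubouloz, Kishimoto and Palka [DKP] asked about the geometry of these general fibers. We study their question in the following form.

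**Problem.** *Which Fano varieties occur?*

Their main result [DKP, Theorem 1.1] concerns a hyperplane $H$ and an integral hypersurface $F$ of degree $d\le n$ in $\mathbb P^n$. If $F\cap H$ is irreducible and $F$ is smooth along it, then all members of $\langle F,dH\rangle$ except $dH$ are fibers of one Mori fiber completion of $\mathbb P^n\setminus H$. They prove the same for quasi-smooth terminal weighted Fano hypersurfaces when $n\geq 4$ [DKP, Theorem 1.4]. For $n=3$, Dubouloz, Kishimoto and Nagaoka later showed that every smooth del Pezzo surface occurs, except the blow-ups of $\mathbb P^2$ in one or two points [DKN, Theorem A].

Our first result is the optimal form of the two theorems of [DKP]. Let $f$ be the equation of $F$ on $\mathbb A^n$ and let $F_t$ be the closure of $f^{-1}(t)$. A Mori fiber completion $\pi$ *realizes* the pencil $\langle F,dH\rangle$ if $\pi|_{\mathbb A^n}=f$ and, for every $t\in\mathbb A^1$, the identity of $f^{-1}(t)$ extends to an isomorphism $\pi^*(t)\cong F_t$.

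**Theorem 1.1.** *Let $n\ge2$ and let $\mathbb P=\mathbb P(1,a_1,\dots,a_n)$, where $H=\mathbb P(a_1,\dots,a_n)$ is well-formed; for instance $\mathbb P=\mathbb P^n$. Let $F\subset\mathbb P$ be a hypersurface of degree $d$ not containing $H$. The pencil $\langle F,dH\rangle$ is realized by a Mori fiber completion of $\mathbb A^n=\mathbb P\setminus H$ if and only if $d\le a_1+\dots+a_n$, the set $F\cap H$ is irreducible, and some $F_t$ is terminal.*

No smoothness, quasi-smoothness or $\mathbb Q$-factoriality of members is required, and nothing is assumed about the remaining members. Theorem 4.2 extends the criterion to other completions of $\mathbb A^n$ with irreducible boundary, with arbitrary singularities in codimension three.

**Corollary 1.2.** *For $n\ge3$, every terminal Fano hypersurface in $\mathbb P^n$ occurs.*

The hypersurfaces in [DKP, Theorem 1.1] all have isolated singularities. The corollary covers, for example, the generic determinantal hypersurfaces.

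We next go beyond hypersurfaces. By a *Mukai manifold* we mean a Fano manifold of Picard rank one, dimension $m\geq 3$ and index $m-2$.

**Theorem 1.3.** *Let $m\ge3$.*

*(a) For every multidegree of Fano complete intersections of dimension $m$ in a projective space, some smooth complete intersection of this multidegree occurs.*

*(b) Every Fano manifold of Picard rank one, dimension $m$ and index at least $m-2$ occurs, except possibly for Mukai manifolds of genus $5,7,8,9,12$.*

*(c) In every family of Mukai manifolds of genus $5,8,9$ or $12$, a general member occurs. In every family of genus $7$, some member occurs.*

In particular, the deformation types of smooth fibers of Picard rank one are completely determined for $n=4$.

**Corollary 1.4.** *For each of the seventeen families of smooth Fano threefolds of Picard rank one, there is a Mori fiber completion of $\mathbb A^4$ whose general fibers belong to that family.*

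Part (b) is close to the examples in [DKP, Section 6]. The main new cases are (a) and (c); among threefolds, these are the genera $5,7,8,9$ and the general member of genus $12$. We do not know whether every Fano manifold of Picard rank one occurs, and in particular we leave open the case of a general threefold of genus $7$. For terminal varieties the answer is negative.

**Theorem 1.5.** *There is a $\mathbb Q$-factorial terminal toric Fano variety of Picard rank one which does not occur.*

We follow the strategy of [DK, DKP]: resolve a pencil, then run a relative Minimal Model Program. The new observation is that one terminal member controls the singularities of the graph over the whole affine line. We apply this to singular completions of $\mathbb A^n$ built to contain a given Fano manifold. Genus $12$ needs in addition a Sarkisov link performed in a family.

Section 2 collects preliminary lemmas. Section 3 studies the graph of a pencil, and Section 4 contains the proof of Theorem 1.1. Theorems 1.3 and 1.5 are proved in Section 5.

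## 2. Preliminaries

We use the terminology of [KM]. The discrepancy of a divisor $G$ over a pair $(X,D)$ is denoted by $a(G,X,D)$.

### 2.1. Affine spaces

The first lemma holds because $\mathbb A^n$ is affine and factorial and has only constant units.

**Lemma 2.1 (The boundary).** *If a normal variety $V$ contains $\mathbb A^n$ as a dense open subset, then $V\setminus\mathbb A^n$ has pure codimension one and its components form a basis of $\operatorname{Cl}(V)$.*

**Lemma 2.2 (Fiberwise linear equations).** *Let $T\to\mathbb A^s$ be a torsor under a vector bundle of rank $r$. Let $g_1,\dots,g_k$ be regular functions on $T$ whose restrictions to each fiber are affine-linear, with linearly independent linear parts. Then $T\cong\mathbb A^{s+r}$, and the $g_i$ together with the coordinates of $\mathbb A^s$ are part of a coordinate system.*

*Proof.* The base is affine, so the torsor has a section and the surjection of vector bundles given by the linear parts splits. Its kernel is free by the Quillen–Suslin theorem. ∎

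**Lemma 2.3 (Skew forms).** *Let $U$ be a vector space, and let $P\subset U$ and $\bar K\subset U/P$ be two-dimensional subspaces. Let $b,\ell\in\Lambda^2U^*$ satisfy $b|_P=0$, $P\subset\ker\ell$ and $\ell|_{\bar K}\ne0$. The lifts $K\in\operatorname{Gr}(2,U)$ of $\bar K$ form a torsor under $\operatorname{Hom}(\bar K,P)$, on which $b/\ell$ is affine-linear. Its linear part vanishes if and only if $b(P,\bar K)=0$.*

*Proof.* If $k_1,k_2$ is a basis of one lift and $p_1,p_2\in P$, then
$$b(k_1+p_1,k_2+p_2)=b(k_1,k_2)+b(p_1,k_2)+b(k_1,p_2),$$
while $\ell(k_1+p_1,k_2+p_2)$ is constant. ∎

### 2.2. Inversion of adjunction

The next lemma is a known consequence of the existence of extractions, cf. [BCHM, Corollary 1.4.5]. We recall the argument.

**Lemma 2.4.** *Let $X$ be quasi-projective and $\mathbb Q$-factorial. Let $Y\subset X$ be a terminal prime divisor such that $(X,Y)$ is plt and $K_Y=(K_X+Y)|_Y$. If the center $Z$ of a divisor $G$ over $X$ lies in $Y$ and has codimension at least two in $Y$, then $a(G,X,Y)>0$.*

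*Proof.* Suppose that $c=-a(G,X,Y)\ge0$. The only non-klt center of $(X,Y)$ is $Y$, and it is not contained in $Z$. So [BCHM, Corollary 1.4.3] gives a projective birational morphism $g\colon X'\to X$ with $X'$ $\mathbb Q$-factorial and with $G$ as its only exceptional divisor. Since $X$ is $\mathbb Q$-factorial, $G=\operatorname{Exc}(g)=g^{-1}(Z)$. Thus $G$ meets the proper transform $Y'$ of $Y$, necessarily in a divisor of $Y'$.

The pair $(X',Y'+cG)$ is crepant to $(X,Y)$, so it is plt and $Y'$ is normal. Adjunction gives $K_{Y'}+D=g^*K_Y$, where the different $D$ is effective. A component of $G\cap Y'$ is therefore exceptional over $Y$ with non-positive discrepancy, a contradiction. ∎

## 3. Pencils and their graphs

**Notation 3.1.** Let $X$ be a normal projective variety and $H$ a prime divisor with $X\setminus H=\mathbb A^n$, $n\geq 2$. By Lemma 2.1, $X$ is $\mathbb Q$-factorial and $H$ is ample. Let $f$ be a non-constant polynomial, with a pole of order $d$ along $H$. Put $F_t=\operatorname{div}(f-t)+dH$.

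Write $X=\operatorname{Proj}R$ with $R=\bigoplus_{k\geq 0} H^0(X,kH)$, and $f=\phi/h^d$, where $h\in R_1$ defines $H$ and $\phi\in R_d$. The set $S=F_t\cap H$ is independent of $t$ and has pure codimension two. The *graph over $\mathbb A^1$* is
$$\Gamma=\operatorname{Proj}R[t]/(\phi-th^d)\subset X\times\mathbb A^1 .$$
A section of $kH$ is divisible by $\phi-th^d$ exactly when it vanishes on the corresponding divisor. Hence $\Gamma$ is the subscheme associated with a Weil divisor, and its scheme-theoretic fiber $\Gamma_t$ is $F_t$. The projection $\gamma\colon\Gamma\to X$ identifies the complement of $E=S\times\mathbb A^1$ with $\mathbb A^n$. We consider the condition

$(*)$ *$X$ is smooth at the generic points of $S$, and if $d=1$ then the scheme $F_0\cap H$ is generically reduced.*

**Proposition 3.2 (One member controls the graph).** *If $(*)$ holds and some $F_t$ is terminal, then $\Gamma$ is a terminal variety.*

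*Proof.* We may assume that $Y=F_0$ is terminal. By $(*)$, $X$ is smooth at all codimension one points of $Y$, so $K_Y=(K_X+Y)|_Y$. By [KM, Theorem 5.50], $(X,Y)$ is plt near $Y$. It is therefore plt on an open set $X^\circ\supset\mathbb A^n\cup S$. Now $\Gamma$ is a $\mathbb Q$-Cartier Weil divisor on the klt variety $X^\circ\times\mathbb A^1$, so it is Cohen–Macaulay [KM, Corollary 5.25].

There is a dense open $S^\circ\subset S$ along which $X$ is smooth and the differential of $\phi-th^d$ on $X$ is nonzero for every $t$. Indeed, for $d\ge2$ this differential does not depend on $t$, and $Y$ is normal. For $d=1$ the differentials of $\phi$ and $h$ are generically independent along $S$ by $(*)$. Consequently
$$\operatorname{Sing}\Gamma\subset(S\setminus S^\circ)\times\mathbb A^1,\tag{3.1}$$
and $\Gamma$ is a normal variety.

We claim that
$$K_\Gamma+\Gamma_0=\gamma^*(K_X+Y).\tag{3.2}$$
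It suffices to check this over $S^\circ$. Let $\omega$ be a local generator of $\omega_X$ there. The residue of $\omega\wedge dt/(\phi-th^d)$ is $\pm\omega/h^d$, and it generates $\omega_\Gamma$. So the generator $\omega/\phi$ of $\omega_X(Y)$ pulls back to the generator $t^{-1}\omega/h^d$ of $\omega_\Gamma(\Gamma_0)$. This proves (3.2). In particular, $K_\Gamma$ is $\mathbb Q$-Cartier.

Let $G$ be an exceptional divisor over $\Gamma$. If its center meets the smooth locus, its discrepancy is positive. Otherwise, by (3.1), its center on $X^\circ$ lies in $Y$ and has codimension at least two there. Then (3.2) and Lemma 2.4 give
$$a(G,\Gamma)\ge a(G,\Gamma,\Gamma_0)=a(G,X^\circ,Y)>0.\qquad∎$$

## 4. Obtaining Mori fiber completions

The next statement is a variant of the MMP argument of [DKP, Section 4]. It uses the class group of the total space in place of the Picard groups of the fibers.

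**Proposition 4.1 (Adding the fiber at infinity).** *Let $\pi_0\colon V_0\to\mathbb A^1$ be a surjective projective morphism from a terminal variety, and assume that some scheme-theoretic fiber is a Fano variety. Let $E$ be a $\mathbb Q$-Cartier prime divisor with $V_0\setminus E\cong\mathbb A^n$, $n\ge2$. Then $\pi_0$ is the restriction over $\mathbb A^1$ of a Mori fiber completion of $\mathbb A^n$.*

*Proof.* By Lemma 2.1, $\operatorname{Cl}(V_0)=\mathbb ZE$. So $V_0$ is $\mathbb Q$-factorial and $E$ is $\pi_0$-ample. The existence of a Fano fiber implies that the fibers are connected and that $-K_{V_0}$ is $\pi_0$-ample.

Take a normal projective completion of $V_0$ over $\mathbb P^1$ and a $\mathbb Q$-factorial terminalization of it. This does not change $V_0$ [DKP, Lemma 2.4]. By [BCHM, Corollary 1.3.3], some MMP over $\mathbb P^1$ ends with a Mori fiber space.

Let $\sigma\colon V'\to T$ be one of its extremal contractions, and assume inductively that $V'$ equals $V_0$ over $\mathbb A^1$. The pull-back of an ample divisor on $T$ restricts on $V_0$ to the class $kE$ for some $k\ge0$. If $k>0$, then $\sigma$ is finite over $\mathbb A^1$, hence an isomorphism there, so this step preserves $V_0$. If $k=0$, then $\sigma$ contracts all fibers of $\pi_0$. In that case $T=\mathbb P^1$, and $\sigma$ is the required Mori fiber space. ∎

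**Theorem 4.2 (Realizable pencils).** *In Notation 3.1, assume $(*)$. The pencil $\langle F_0,dH\rangle$ is realized by a Mori fiber completion of $\mathbb A^n$ if and only if $S$ is irreducible and some $F_t$ is a terminal Fano variety.*

*Proof.* Assume the two conditions. By Proposition 3.2, $\Gamma$ is terminal. The divisor $E$ is prime and is the support of $\gamma^*H$, so it is $\mathbb Q$-Cartier. Proposition 4.1 applies to $\Gamma\to\mathbb A^1$.

Conversely, let $\pi\colon V\to\mathbb P^1$ realize the pencil. General fibers of $\pi$ are terminal Fano varieties. Since $V$ is $\mathbb Q$-factorial of Picard rank two, Lemma 2.1 shows that $V\setminus\mathbb A^n$ has two components. One lies over $\infty$, and the other, $B$, is horizontal. For general $t$, the rational map $V\dashrightarrow X$ is defined at the generic points of $B\cap\pi^{-1}(t)$. There it agrees with the isomorphism $\pi^*(t)\cong F_t$, which maps $B\cap\pi^{-1}(t)$ onto $S$. So $S$ is the closure of the image of $B$, and is irreducible. ∎

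*Proof of Theorem 1.1 and Corollary 1.2.* Since $H$ is well-formed, $\mathbb P$ is smooth in codimension two. If $d=1$, then $F\cap H$ is a weighted projective subspace. So $(*)$ holds. By adjunction, a normal $F_t$ is Fano exactly when $d\le\sum a_i$. The theorem now follows from Theorem 4.2. For the corollary, take a general hyperplane $H$ and apply Bertini's theorem. ∎

For smooth fibers we use the following consequence.

**Corollary 4.3.** *Let $W$ be a closed subscheme of a well-formed weighted projective space $\mathbb P$, all of whose components have dimension at least $n\ge4$. Let $H\subset W$ be cut out by a form of degree one, with $W\setminus H\cong\mathbb A^n$. Let $Y\ne\operatorname{Supp}H$ be a hypersurface section of $W$ contained in the smooth locus of $\mathbb P$. If $Y$ is a Fano manifold of dimension $n-1$ and $\mathcal O_Y(1)$ generates $\operatorname{Pic}Y$, then $Y$ occurs.*

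*Proof.* The scheme $W$ is smooth of dimension $n$ along $Y$. Every component of $W$ meets $Y$, so $W$ is irreducible. Let $X$ be the normalization of $W_{\rm red}$, and view $H$ and $Y\sim dH$ as divisors on $X$. If $Y$ were a component of $H$, then $H-Y\sim(1-d)H$ would be effective, forcing $Y=H$. So $H|_Y$ is an effective generator of $\operatorname{Pic}Y$, hence a prime divisor. Each component of $H$ meets $Y$, so $H$ is prime too. Theorem 4.2 applies. ∎

Below, the condition on $\operatorname{Pic}Y$ always holds, by the Lefschetz theorem or by the classification.

## 5. Fano varieties as fibers

### 5.1. The classical families

We recall the classification of Fano manifolds of Picard rank one, dimension $m\ge3$ and index at least $m-2$, due to Fujita, Iskovskikh and Mukai; see [IP, Muk89, Mel]. They are:

1. $\mathbb P^m$; hypersurfaces of degree $2,3,4$ in $\mathbb P^{m+1}$; sextics in $\mathbb P(1^m,2,3)$ and in $\mathbb P(1^{m+1},3)$; quartics in $\mathbb P(1^{m+1},2)$.
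2. Complete intersections of type $(2,2)$ or $(2,3)$; quartic sections of the cone in $\mathbb P(1^{m+2},2)$ over a smooth quadric.
3. Quintic del Pezzo manifolds, that is, smooth linear sections of $\operatorname{Gr}(2,5)$.
4. Genus $5$: complete intersections of three quadrics.
5. Genus $6$: quadric sections of a quintic del Pezzo manifold or of a cone over one (see also [DeK]).
6. Genus $7,8,9,10$: linear sections of the homogeneous varieties $\Sigma_7=\operatorname{OGr}_+(5,10)$, $\Sigma_8=\operatorname{Gr}(2,6)$, $\Sigma_9=\operatorname{LGr}(3,6)$ and $\Sigma_{10}=G_2/P$, of dimensions $10,8,6,5$.
7. Threefolds of genus $12$.

*Proof of Theorem 1.3(b).* Case 1 follows from Corollary 4.3 with $W$ the ambient space. In case 2, let $W$ be the quadric. It has an equation $x_0x_1=q(x_2,\dots)$, so $W\setminus\{x_0=0\}$ is an affine space.

A quintic del Pezzo manifold of dimension at least three contains an affine space as the complement of a hyperplane section [Fuj, Fur, Pro]; see [DKP, Section 6]. The same then holds for a cone over it. Products with $\mathbb P^1$ give case 3, and Corollary 4.3 gives case 5.

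The open Bruhat cell of $\Sigma_g$ is the complement of a singular hyperplane section. So $\Sigma_g$ and its smooth hyperplane sections occur for $g=7,8,9,10$.

Finally, by Bertini's theorem a threefold of genus $10$ is a hyperplane section of a smooth hyperplane section $W$ of $\Sigma_{10}$. By [PZ, Theorem 1.1], $W$ contains $\mathbb A^4$ as the complement of a singular hyperplane section, and Corollary 4.3 applies. ∎

### 5.2. Complete intersections

*Proof of Theorem 1.3(a).* Let the multidegree be $(d_1,\dots,d_c)$ with all $d_i\ge2$, and put $n=m+1$. By Corollary 1.2 we may assume that $c\ge2$. On $\mathbb P^{m+c}$ take coordinates $x,z_1,\dots,z_n,y_1,\dots,y_{c-1}$. Define $W$ by
$$x^{d_i-1}y_i=g_i(z,y_1,\dots,y_{i-1}),\qquad 1\le i\le c-1,$$
where $g_i$ is a general form of degree $d_i$ in the indicated variables. Put $H=W\cap\{x=0\}$. Solving successively for the $y_i$ gives $W\setminus H\cong\mathbb A^n$.

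Let $Z_i=\{g_1=\dots=g_i=0\}$ in the projective space with coordinates $z,y_1,\dots,y_{i-1}$. For $i\ge2$, it is a general hypersurface section of the cone over $Z_{i-1}$. By induction, each $Z_i$ is smooth of dimension $n-2$. The scheme $H$ is the cone over $Z_{c-1}$, so $W$ is smooth away from the vertex. A general section of $W$ of degree $d_c$ is therefore smooth, and it occurs by Corollary 4.3. ∎

**Proposition 5.1 (Genus 5).** *A smooth intersection $Y\subset\mathbb P^{m+3}$ of three quadrics, $m\geq 3$, occurs if its discriminant curve is smooth. In particular, a general one occurs.*

*Proof.* Let $q_1$ be a flex of the discriminant curve, with tangent line $\langle q_1,q_2\rangle$. Then $\det(q_1+sq_2)$ is nonzero and divisible by $s^3$. Since the curve is smooth, the kernel of $q_1$ is spanned by one vector $e$, and tangency gives $q_2(e)=0$. The linear form $x_0=q_2(e,\cdot)$ is nonzero, since otherwise the determinant would vanish identically. So in suitable coordinates $q_2=2x_0x_1+q_2'$, where $q_1$ and $q_2'$ do not involve $x_1$. We obtain
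$$\det(q_1+sq_2)=-s^2\det\big((q_1+sq_2')|_{x_0=x_1=0}\big).$$
Thus $\{x_0=0\}$ is tangent to the smooth quadric $Q=\{q_1=x_1=0\}$. For $W=\{q_1=q_2=0\}$, eliminating $x_1$ gives
$$W\setminus\{x_0=0\}\cong Q\setminus\{x_0=0\}\cong\mathbb A^{m+1}.$$
Corollary 4.3 applies. ∎

### 5.3. Linear sections of homogeneous varieties

General smooth Mukai fourfolds of genus $7,8,9$ are known to contain cylinders [HT]. To obtain affine spaces we allow singular linear sections. By Section 5.1, only manifolds $Y$ of codimension $k\ge2$ in $\Sigma_g$ remain to be treated.

**Proposition 5.2 (Genus 9).** *A general Mukai manifold of genus $9$ occurs.*

*Proof.* We use the description in [IR, Sections 2.3–2.4]. The variety $\Sigma_9\subset\mathbb P^{13}$ is the closure of the cell of points $[1:M:M^\#:\det M]$, where $M$ is a symmetric $3\times3$ matrix and $M^\#$ is its adjugate. Write linear forms as
$$b=(\alpha,A,B,\beta)=\alpha+\operatorname{tr}(AM)+\operatorname{tr}(BM^\#)+\beta\det M,$$
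with $A,B$ symmetric. The dual variety is the quartic
$$\Delta=(\alpha\beta-\operatorname{tr}AB)^2+4\alpha\det B+4\beta\det A-4\operatorname{tr}(A^\#B^\#)=0.$$
Its singular locus has dimension $9$. Its smooth points form one $\mathrm{Sp}_6$-orbit, which contains $a=(0,I,0,0)$.

Let $Y$ be cut out by a general space $\mathcal A$ of linear forms, of dimension $k\in\{2,3\}$. Then $\mathbb P(\mathcal A)$ meets the quartic transversally, and we may move any intersection point to $a$. The tangent hyperplane at $a$ is $\{\beta=0\}$, so $[0:0:0:1]\notin Y$. Below, $H$ is the complement of the cell in $W$. It contains $[0:0:0:1]$, so it differs from $Y$. By Corollary 4.3 it suffices to find $W$ with $W\setminus H$ an affine space.

If $k=2$, take $W=\Sigma_9\cap\{a=0\}$. Then $W\setminus H$ is the space $\mathbb A^5$ of traceless matrices.

If $k=3$, choose $a$ to be a flex of the smooth plane quartic in $\mathbb P(\mathcal A)$, with tangent line $\langle a,b\rangle$. Expanding $\Delta(a+sb)$ shows that the flex condition is
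$$\beta=0,\qquad \delta(B):=(\operatorname{tr}B)^2-4\operatorname{tr}B^\#=0.\tag{5.1}$$
The quadratic form $\delta$ has rank six, so the pairs $(b,\mathcal A)$ with $a,b\in\mathcal A$ independent and satisfying (5.1) form an irreducible variety. Since $Y$ is general, we may assume that $b$ is a general solution of (5.1).

The solution $B=\operatorname{diag}(1,4,9)$ shows that a general solution $B$ has distinct eigenvalues. After an orthogonal conjugation, $B=\operatorname{diag}(b_1,b_2,b_3)$. On traceless matrices,
$$\operatorname{tr}(BM^\#)=-b_2m_{11}^2+(b_3-b_1-b_2)m_{11}m_{22}-b_1m_{22}^2-b_1m_{23}^2-b_2m_{13}^2-b_3m_{12}^2.$$
The part in $m_{11},m_{22}$ has discriminant $\delta(B)=0$. So this form has a kernel vector $N\ne0$. As $A$ is general, $\operatorname{tr}(AN)\ne0$. The derivative of $b$ in the direction $N$ is thus a nonzero constant on $\mathbb A^5$. Hence $W=\Sigma_9\cap\{a=b=0\}$ satisfies $W\setminus H\cong\mathbb A^4$. ∎

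**Proposition 5.3 (Genus 8).** *A general Mukai manifold of genus $8$ occurs.*

*Proof.* Let $U=\mathbb C^6$, and let $Y\subset\operatorname{Gr}(2,U)$ be cut out by a general $\mathcal A\subset\Lambda^2U^*$ of dimension $k\in\{2,\dots,5\}$. The Pfaffian cubic $\mathcal C\subset\mathbb P(\mathcal A)$ is smooth and consists of forms of rank four. For $k=5$ it is a general cubic threefold [Bea, Section 8], so it has no Eckardt points.

Let $a\in\mathcal C$ and $P=\ker a$. The tangent hyperplane at $a$ is $\mathcal A'=\{b\in\mathcal A: b|_P=0\}$. Each $b\in\mathcal A'/\mathbb Ca$ induces a map $\bar b\colon P\to(U/P)^*$. This map is nonzero for $b\ne0$, since a pencil in $\Lambda^2(U/P)^*$ would contain a form of rank two. Give $(U/P)^*$ the symplectic form $(\beta,\beta')=a\wedge\beta\wedge\beta'$. If $p,p'$ is a basis of $P$, then the coefficient of $s^2$ in $\operatorname{Pf}(a+sb)$ is a nonzero constant multiple of
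$$q(b)=(\bar b(p),\bar b(p')).$$

*Step 1. We can choose $a$ so that $N=\{q=0\}\subset\mathcal A'/\mathbb Ca$ is a linear subspace of dimension at most two.*

For $k\le3$, any $a$ works. For $k=4,5$, the Hessian matrix of $\mathcal C$ has rank at most three on a positive-dimensional subset of $\mathbb P(\mathcal A)$. Indeed, this rank condition has codimension $1$, respectively $3$, among symmetric matrices. Choose $a\in\mathcal C$ in that subset. The rank of the Hessian at $a$ is $\operatorname{rk}q+2$, so $\operatorname{rk}q\le1$. For $k=5$ we have $q\ne0$, as $a$ is not an Eckardt point.

*Step 2. Some Lagrangian plane $\Lambda_0\subset(U/P)^*$ meets $\operatorname{Im}\bar b$ non-trivially for all $b\in N\setminus\{0\}$.*

This is clear if $\dim N\le1$. Let $\dim N=2$. Isotropy of $\Lambda_p=\{\bar b(p):b\in N\}$ is one quadratic equation in $p\in P$, so it holds for some $p\ne0$. We have $\Lambda_p\ne0$, since otherwise the smooth cubic $\mathcal C$ would contain a plane. If $\dim\Lambda_p=2$, take $\Lambda_0=\Lambda_p$. Otherwise choose a basis $b_0,b_1$ of $N$ with $\bar b_0(p)=0$. Then
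$$(\bar b_1(p),\bar b_0(p'))=q(b_0+b_1)-q(b_1)=0,$$
and we take a Lagrangian plane containing these two nonzero vectors.

*Step 3. The affine space.*

Let $W\subset\operatorname{Gr}(2,U)$ be cut out by $\mathcal A'$, and let $H\subset W$ be cut out by a generator $\ell$ of $\Lambda^2\Lambda_0$. The point $[P]$ lies in $H$ but not in $Y$.

Send a plane $K$ to the annihilator $\Lambda$ of its image in $U/P$. This makes $\{a=0,\ \ell\ne0\}\subset\operatorname{Gr}(2,U)$ a torsor of rank four over the space $\mathbb A^3$ of Lagrangian planes transversal to $\Lambda_0$. By Lemma 2.3, a nonzero $b\in\mathcal A'/\mathbb Ca$ has zero linear part over $\Lambda$ only if $\operatorname{Im}\bar b\subset\Lambda$. This would give $b\in N$, and then $\Lambda\cap\Lambda_0\ne0$ by Step 2, which is excluded. Lemma 2.2 gives $W\setminus H\cong\mathbb A^{9-k}$, and Corollary 4.3 applies. ∎

**Proposition 5.4 (Genus 7).** *For each $3\le m\le10$, some Mukai manifold of genus $7$ and dimension $m$ occurs.*

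*Proof.* We may assume that $m\le8$. Let $U=\mathbb C^5$, with basis $e_i$ and dual basis $e^i$, and identify $\Lambda^4U$ with $U^*$. By [Muk95],
$$\Sigma_7=\{[u:\omega:\eta]\in\mathbb P(\mathbb C\oplus\Lambda^2U\oplus U^*)\ :\ 2u\eta=\omega\wedge\omega,\ \iota_\eta\omega=0\}.$$
Write $e^{ij}=e^i\wedge e^j$, and let $\mathcal B\subset\Lambda^2U^*$ be the five-dimensional space of forms
$$\xi=v\,e^{12}+w\,e^{13}+x(e^{14}+e^{23})+y(e^{15}+e^{24})+z(e^{25}+e^{34}).$$
Three of the Plücker relations for $\xi$ are $z^2=y^2-xz=x^2-wy+vz=0$. So the decomposable elements of $\mathcal B$ are those of $\langle e^{12},e^{13}\rangle$. Similarly, the relations with indices $1234$, $1245$, $2345$ show that the decomposable elements of $\mathcal B^\perp$ are those of $\langle e_3\wedge e_5,e_4\wedge e_5\rangle$.

Choose a general $a\in U$ and a general linear map $\varphi\colon\mathcal B\to U$. Let $\mathcal G$ be the six-dimensional space spanned by the linear forms
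$$\eta(a),\qquad \xi(\omega)+\eta(\varphi(\xi))\quad(\xi\in\mathcal B).$$

*Step 1. On the chart $\eta(e_5)=1$, a basis of $\mathcal G$ is part of a coordinate system.*

The chart is a vector bundle over $\{\eta:\eta(e_5)=1\}\cong\mathbb A^4$, with fibers $\Lambda^2\ker\eta$. A nonzero $\xi\in\mathcal B$ vanishes on a fiber only if it is divisible by $\eta$. This would give $\eta\in\langle e^1,e^2,e^3\rangle$, which is excluded. Since $\eta(a)$ is a coordinate on the base, Lemma 2.2 applies.

*Step 2. On the zero scheme $W_0\subset\Sigma_7$ of $\mathcal G$, the six differentials are independent outside a finite set.*

Away from $\Sigma'=\Sigma_7\cap\{\eta=0\}$, this follows from Bertini's theorem. The variety $\Sigma'$ is the cone over $\operatorname{Gr}(2,U)$. So $W_0\cap\Sigma'$ is supported on a plane $\Pi$ independent of $(a,\varphi)$.

Let $s=[u:\omega:0]\in\Pi$ with $\omega\ne0$, and let $P_\omega\subset U$ be the plane of $\omega$. Linearizing the equations of $\Sigma_7$ shows that $v\mapsto d\eta(v)$ identifies $U/P_\omega$ with the conormal space of $\Sigma'$ at $s$. A form $\xi\in\mathcal B$ vanishes on the tangent space of $\Sigma'$ exactly when it lies in $\mathcal B_\omega=\mathcal B\cap\Lambda^2P_\omega^\perp$. So the six differentials are independent at $s$ if and only if the map
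$$\mathbb C\oplus\mathcal B_\omega\to U/P_\omega,\qquad(\lambda,\xi)\mapsto\lambda a+\varphi(\xi)+d_s\xi$$
is injective. As $(a,\varphi)$ varies, this map runs through all linear maps.

Put $j=\dim\mathcal B_\omega$. All elements of $\mathcal B_\omega$ are decomposable, so $j\le2$, with equality only if $P_\omega=\langle e_4,e_5\rangle$. Non-injectivity has codimension $3-j$ in the space of pairs $(a,\varphi)$. The points of $\Pi$ with a given $j$ form a set of dimension at most $3-j$. Hence for general $(a,\varphi)$ only finitely many points fail.

*Step 3. Conclusion.*

Let $W\subset\Sigma_7$ be cut out by a general subspace of $\mathcal G$ of dimension $9-m$. By Step 1, $W\setminus\{\eta(e_5)=0\}\cong\mathbb A^{m+1}$. By Bertini's theorem away from $W_0$, and by Step 2 along $W_0$, the singularities of $W$ are isolated. A general hyperplane section of $W$ is smooth, and it occurs by Corollary 4.3. ∎

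### 5.4. Threefolds of genus 12

Only a four-dimensional subfamily of these threefolds contains $\mathbb A^3$ [Fur], so products do not reach the general member. We use Iskovskikh's double projection and its inverse; see [IP, Section 4.3] and [KPS, Section 5].

Let $C$ be a rational normal quintic curve on the quintic del Pezzo threefold $V_5$, and let $S$ be the hyperplane section containing it. Cubics double along $C$ map $V_5$ birationally onto a smooth anticanonically embedded threefold $Y$ of genus $12$. The blow-up of $V_5$ along $C$ is isomorphic in codimension one to the blow-up of $Y$ along a line, and $S$ corresponds to the exceptional divisor over that line. This gives a bijection between isomorphism classes of pairs $(V_5,C)$ and of pairs consisting of $Y$ and a line.

**Proposition 5.5 (Genus 12).** *A general Mukai threefold $Y$ of genus $12$ occurs.*

*Proof.* *Step 1. A pencil of quintic threefolds.*

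A general hyperplane section $S$ of $V_5$ is the blow-up of $\mathbb P^2$ in four points. Its four-dimensional linear system $|3l-2e_1-e_2-e_3|$ has rational normal quintics as general members. Since $\dim\operatorname{Aut}V_5=3$, the resulting pairs $(V_5,C)$ depend on at least $6+4-3=7$ moduli. Threefolds of genus $12$ form an irreducible family with six moduli, and the lines on each form a curve [IP, KPS]. So $Y$ comes from a curve $C$ on a general $S$.

Let $V_5\supset S$ be cut out in $\operatorname{Gr}(2,5)$ by general spaces of skew forms $\mathcal A_3\subset\mathcal A_4$, of dimensions $3$ and $4$. Then $\mathbb P(\mathcal A_4)$ contains five forms of rank two, none of them in $\mathbb P(\mathcal A_3)$. Fix one of them, $\ell$, and a general two-dimensional $\mathcal A_2\subset\mathcal A_3$. Up to scalars, $\ell$ is the only form of rank two in $\mathcal A_2+\mathbb C\ell$. Let $W$ be the smooth fourfold cut out by $\mathcal A_2$, and put $H=W\cap\{\ell=0\}$.

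We check that $W\setminus H\cong\mathbb A^4$ (cf. [Pro]). The three-dimensional space $\ker\ell$ contains a plane $P$ on which $\mathcal A_2$ vanishes. Projection from $P$ makes $\{\ell\ne0\}\subset\operatorname{Gr}(2,5)$ a torsor of rank four over $\mathbb A^2$. Suppose that $b(P,\bar K)=0$ for some $\bar K$ in the base and some $b\in\mathcal A_2\setminus\{0\}$. Then some $b-\lambda\ell$ vanishes on the hyperplane $P\oplus K$, and so has rank two, which is impossible. Lemmas 2.2 and 2.3 give the claim.

The graph $\Gamma\to\mathbb A^1$ of $\langle V_5,H\rangle$ is smooth, because $S$ is. It has $\Gamma_0=V_5$ and boundary $E=S\times\mathbb A^1$. Each smooth fiber $\Gamma_t$ contains $C$, and so determines a threefold $Y_t$ of genus $12$, with $Y_0=Y$.

*Step 2. The link in the family.*

Let $\tilde\Gamma$ be the blow-up of $\Gamma$ along $C\times\mathbb A^1$. Denote its exceptional divisor by $G$ and the proper transform of $E$ by $\tilde E$. The hyperplane class is $\tilde E+G$, and a volume form of $\mathbb A^4$ has divisor
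$$K_{\tilde\Gamma}=-2\tilde E-G.$$
Since $C$ is cut out by quadrics, $-K_{\tilde\Gamma}$ is base point free. It is also big over $\mathbb A^1$. Let $\Delta$ be one half of a general member of $|-2K_{\tilde\Gamma}|$. Then $(\tilde\Gamma,\Delta)$ is terminal and $K_{\tilde\Gamma}+\Delta\sim_{\mathbb Q}0$.

For small $\varepsilon>0$, run a $(K_{\tilde\Gamma}+\Delta+\varepsilon\tilde E)$-MMP with scaling over $\mathbb A^1$. By [BCHM, Corollaries 1.4.2 and 3.9.2], it ends with a $\mathbb Q$-factorial model $\Gamma'$ on which the push-forward of $\tilde E$ is semiample. All steps are $\tilde E$-negative, so they are isomorphisms away from $\tilde E$. On a general fiber $\tilde E$ is exceptional over $Y_t$, so no multiple of it moves. Hence $\tilde E$ is contracted. By Lemma 2.1, $\Gamma'\setminus G'=\mathbb A^4$, where $G'$ is the transform of $G$.

*Step 3. The variety $\Gamma'$ is terminal.*

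Every exceptional divisor $D\ne\tilde E$ over $\Gamma'$ satisfies
$$a(D,\Gamma')\ge a(D,\Gamma',\Delta')=a(D,\tilde\Gamma,\Delta)>0.$$
Since $K_{\Gamma'}=-G'$, we have $a(\tilde E,\Gamma')=\operatorname{ord}_{\tilde E}(G')-2$.

The divisor $L=3\tilde E+G$ defines the maps $\tilde\Gamma_t\dashrightarrow Y_t$, so it has no fixed component on the generic fiber. Therefore some $g\in H^0(\tilde\Gamma,L)$ has a pole of order exactly $3$ along $\tilde E$. On $\Gamma'$ we have $\operatorname{div}(g)+G'\ge0$. It follows that $\operatorname{ord}_{\tilde E}(G')\ge3$, and so $a(\tilde E,\Gamma')>0$.

*Step 4. The fiber over $0$.*

On a general fiber, $L$ is the total transform of the image of $G$ in $Y_t$. So a polynomial with a pole of order at most $k$ along $G$ has a pole of order at most $3k$ along $\tilde E$. As $G'$ is relatively ample,
$$\Gamma'=\operatorname{Proj}\bigoplus_{k\geq 0}H^0(\Gamma',kG')=\operatorname{Proj}\bigoplus_{k\geq 0}H^0(\tilde\Gamma,kL).$$
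For smooth $\Gamma_t$, the number $h^0(\tilde\Gamma_t,kL)=h^0(Y_t,-kK_{Y_t})$ is independent of $t$, by Riemann–Roch and Kodaira vanishing. By Grauert's theorem, these sections commute with base change at $t=0$. Thus $\Gamma'_0\cong Y$, and Proposition 4.1 applies to $(\Gamma',G')$. ∎

Propositions 5.1–5.5 prove Theorem 1.3(c). Corollary 1.4 follows from parts (b) and (c).

### 5.5. A Fano variety which does not occur

*Proof of Theorem 1.5.* Let $(\mathbb Z/2)^2$ act on $\mathbb C^3\oplus\mathbb C^4\oplus\mathbb C^5$ by three distinct characters, one on each summand. Let $Y$ be the quotient of $\mathbb P^{11}$. Each involution has fixed locus of codimension at least three, so $Y$ is terminal by the Reid–Tai criterion. It is a $\mathbb Q$-factorial toric Fano variety with
$$\operatorname{Cl}(Y)\cong\mathbb Z\oplus(\mathbb Z/2)^2.$$
This group is generated by the four classes of degree one. Their spaces of sections have the distinct dimensions $0,3,4,5$.

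Suppose that $Y$ is a fiber of a Mori fiber completion $V\to\mathbb P^1$. By [dFH, Theorem 1.4], $\mathbb Q$-factorial terminal toric Fano varieties are rigid under flat projective deformations. So the geometric generic fiber $V_{\bar\eta}$ is a base change of $Y$. The Galois action on $\operatorname{Cl}(V_{\bar\eta})$ preserves degrees and dimensions of spaces of sections, hence is trivial.

The Hochschild–Serre sequence of the smooth locus gives an exact sequence
$$\operatorname{Cl}(V_\eta)\to\operatorname{Cl}(V_{\bar\eta})^{\rm Gal}\to\operatorname{Br}\mathbb C(t),$$
whose last term is zero by Tsen's theorem. Therefore $\operatorname{Cl}(V)$ surjects onto $\mathbb Z\oplus(\mathbb Z/2)^2$. This group needs three generators, whereas $\operatorname{Cl}(V)\cong\mathbb Z^2$ by Lemma 2.1, a contradiction. ∎
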